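\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\kk{\pmb k}
\def\nn{\mathsf n}
\def\HS{\operatorname{HS}}
\def\HH{\operatorname{H}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Sym{\operatorname{Sym}}
\def\ann{\operatorname{ann}}
\def\socle{\operatorname{socle}}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}
\def\ev{\operatorname{ev}}
\def\w{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Compressed rings with arbitrary socle]{Poincar\'e series of compressed local Artinian rings with arbitrary socle}
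\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D07, 13D40, 13E10, 16E45, 16S37}
\keywords{compressed ring, formality, generic algebra, Koszul homology, Poincar\'e series, quadratic algebra, socle}

\begin{abstract}
Let $R$ be a compressed local Artinian ring whose socle polynomial $\sum c_iz^i$ has degree $s\ge4$, and let $\sigma$ be whichever of $s-1$ and $s$ is even. We prove that if $c_\sigma\le3$, then the Poincar\'e series of the finitely generated $R$-modules are rational and have a common denominator. For odd $s$, Kustin, \c Sega, and Vraciu proved this when $c_\sigma=0$. The bound $3$ is optimal for every $s$. If the embedding dimension is odd, then the Poincar\'e series of the residue field is rational with no condition on the socle; this fails in every large even embedding dimension.
\end{abstract}

\maketitle

\section{Introduction.}

The Betti numbers of a finitely generated module $M$ over a local ring $(R,\m,\kk)$ are recorded in the Poincar\'e series
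$$P^R_M(z)=\sum_{i\ge0}\dim_{\kk}\Tor^R_i(M,\kk)\,z^i.$$
Anick \cite{An1} discovered that this series can be irrational, even for $M=\kk$. Following Roos \cite{Ro05}, we say that $R$ is {\it good} if one non-zero polynomial multiplies every $P^R_M(z)$ into $\mathbb Z[z]$. Peeva \cite{MP} asked whether rationality or irrationality is the typical behavior. For Artinian algebras with a prescribed socle, the question leads to compressed rings, since the generic algebra is compressed \cite{I84,FL84}.

Let $R$ be compressed, with embedding dimension $e$ and socle polynomial $\sum_{i=0}^sc_iz^i$ of degree $s$. Rossi and \c Sega \cite{RS} proved that $R$ is good if it is Gorenstein and $s\ne3$; examples of B{\o}gvad \cite{B83} account for the exception. Kustin, \c Sega, and Vraciu \cite[Thm.~7.1]{KSV} proved that $R$ is good if $s$ is odd, $5\le s$, and $c_{s-1}=0$. They left open what happens when $c_{s-1}\neq0$ or $s$ is even. Since then, Gupta \cite{Gu} has given another proof in the Gorenstein case, and Christensen and Veliche \cite{CV} have described the Koszul homology of generic algebras of type two with $e=3$.

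We determine how far the condition on $c_{s-1}$ can be relaxed, and we treat even $s$ at the same time. Assume $4\le s$ and put $\sigma=2\lfloor s/2\rfloor$. The main result, Theorem~\ref{main}, has two parts.
\begin{enumerate}[\rm(a)]
\item {\it If $c_\sigma\le3$, then $R$ is good.}
\item {\it If $e$ is odd, then $P^R_{\kk}(z)$ is rational, whatever the socle polynomial.}
\end{enumerate}
The ring need not be graded or contain a field. Part (a) covers all compressed rings of type at most three with $4\le s$, among them the rings with $e=4$ and socle polynomial $2z^4$ which are singled out in the introduction of \cite{KSV}. Theorem~\ref{sharp} shows that both parts are sharp for every $s\ge4$. There are compressed rings with $c_\sigma=4$ over which some module has an irrational Poincar\'e series, and in every large even embedding dimension there are compressed rings for which $P^R_{\kk}(z)$ is irrational. In particular, the socle hypothesis in \cite{KSV} cannot simply be deleted.

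These examples are special, and we expect generic algebras with $4\le s$ to be good even when $4\le c_\sigma$. We prove this when $e\le s$, and also when $s$ is even and $e$ is large compared with the socle polynomial. We do not settle the remaining generic cases.

The proofs in \cite{RS,KSV} produce a Golod homomorphism from a complete intersection onto $R$. We do not produce such a map. Instead we show that the Koszul complex of $R$ is formal. Briggs, Cameron, Letz, and Pollitz \cite{BCLP} study rings whose Koszul complex is formal and has a Koszul homology algebra; our homology algebras need not be Koszul, but the cube of their augmentation ideal is zero. Ideas of L\"ofwall \cite{Lo} and Roos \cite{Ro79} about rings with $\m^3=0$ then turn the problem into one about a non-commutative quadratic algebra. This algebra has at most $c_\sigma$ relations, apart from relations that come from a socle of odd top degree. The latter are harmless, because of the multiplicative property of Koszul homology found in \cite[Lem.~6.3]{KSV}. For three symmetric relations we rely on a theorem of Ahangari Maleki and \c Sega \cite{AS}.

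Section~\ref{prelim} collects background. Formality is proved in Section~\ref{formality}, and the quadratic algebra is introduced in Section~\ref{quadratic}. Section~\ref{forms} gives criteria on its relations which imply that $R$ is good. The main theorem is proved in Section~\ref{mainsec}. Section~\ref{examples} contains the examples, and Section~\ref{generic} deals with generic algebras.

\section{Notation and background results.}\label{prelim}

\begin{chunk}
The Hilbert series of a graded vector space $V$ is written $\HS_V$, and its dual $V^*$. If $x$ has homological degree $|x|$, then $\bar x=(-1)^{|x|+1}x$. The bracket $[x,y]$ is the graded commutator. Poincar\'e series of complexes and of DG modules are the Hilbert series of $\Tor(\kk,-)$ with respect to total degree.
\end{chunk}

\begin{chunk}
Let $(R,\m,\kk)$ be a local Artinian ring of embedding dimension $e$. Put $h_R(j)=\dim_{\kk}\m^j/\m^{j+1}$ and $\nn_j=\binom{e-1+j}{j}$. The {\it top socle degree} is the largest $s$ with $\m^s\ne0$. The {\it socle polynomial} is $\sum c_iz^i$, where $c_i$ is the dimension of $(\socle(R)\cap\m^i)/(\socle(R)\cap\m^{i+1})$. The least $j$ with $h_R(j)<\nn_j$ is denoted ${\tt v}(R)$. As in \cite[Def.~2.5]{KSV}, the ring $R$ is {\it compressed} if
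$$\textstyle h_R(j)=\min\big\{\nn_j,\ \sum_{\ell\ge j}c_\ell\,\nn_{\ell-j}\big\}\quad\text{for }0\le j\le s.$$
\end{chunk}

\begin{chunk}\label{inverse}
Throughout, $S$ is a standard-graded polynomial ring in $e$ variables over $\kk$, and $S\otimes\w^\bullet$ is its Koszul complex, where $\w^i=\w^iS_1$. We fix an identification $\w^e=\kk$. A {\it functional of degree $\ell$} is an element of $S_\ell^*$; an example is evaluation $\ev_p$ at a point $p\in S_1^*$. For a finite family $\mathbf F$ of functionals, $(\ann\mathbf F)_j$ is the kernel of
\begin{equation}\label{cat}
S_j\to\bigoplus_{F\in\mathbf F}S^*_{\deg F-j},\qquad f\mapsto\big(F(f\cdot-)\big)_F.
\end{equation}
By Matlis duality, a graded Artinian quotient $R$ of $S$ with socle polynomial $\sum c_\ell z^\ell$ equals $S/\ann\mathbf F$ for a family with $c_\ell$ members of degree $\ell$. Hence both terms in the minimum above are upper bounds for $h_R(j)$. If $R$ is compressed and ${\tt v}(R)\le j$, then (\ref{cat}) identifies $R_j$ with the whole direct sum.
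\end{chunk}

\begin{chunk}\label{facts}
Let $R$ be compressed, and let $K$ be the Koszul complex on a minimal generating set of $\m$. We use four results from \cite{KSV}.
\begin{enumerate}[\rm(a)]
\item One has $s\le2{\tt v}(R)-1$ \cite[Thm.~4.4]{KSV}.
\item The associated graded ring $R^{\mathsf g}$ is compressed and has the same socle polynomial as $R$ \cite[Cor.~4.6]{KSV}.
\item Each class in $\HH_{\ge1}(K)$ is represented by a cycle in $\m^{{\tt v}(R)-1}K$ \cite[Lem.~5.5]{KSV}.
\item If $i<e$ and ${\tt v}(R)<j$, then each cycle in $\m^jK_i$ is the boundary of an element of $\m^{j-1}K_{i+1}$ \cite[Lem.~6.1]{KSV}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{maxrank}
Suppose that $\phi$ has the largest rank in a vector space of matrices over an infinite field. Then $\phi'(\ker\phi)\subseteq\im\phi$ for each $\phi'$ in that space; otherwise $\phi+\epsilon\phi'$ would have larger rank for general $\epsilon$.
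\end{chunk}

\section{The Koszul complex of a compressed ring.}\label{formality}

\begin{data}\label{data}
Let $(R,\m,\kk)$ be a compressed local Artinian ring with embedding dimension $e$ and socle polynomial $\sum c_iz^i$ of degree $s\ge4$. Write $R=Q/I$, with $(Q,\n,\kk)$ regular and $I\subseteq\n^2$. Put $d={\tt v}(R)-1$. By \ref{facts}(a),
$$2\le d\quad\text{and}\quad s\le2d+1.$$
Let $K^Q$ be the Koszul complex of $Q$, and set $K=R\otimes_QK^Q$ and $H=\HH(K)$. Put $T=H_+^2$ and $U=H_+/T$. Let $W\subseteq H_+$ be the space of classes that have a representative in $\m^{d+1}K$.
\end{data}

Part (b) of the next lemma extends \cite[Lem.~6.3]{KSV} from one cycle of degree one to families of cycles of any degree.

\begin{lemma}\label{products}
Adopt Data~{\rm\ref{data}}.
\begin{enumerate}[\rm(a)]
\item One has $T\subseteq(\socle(R)\cap\m^{2d})K_e\subseteq H_e$. In particular, $H_+^3=0$.
\item Assume $s=2d+1$ and $1\le i<e$. Let $z_1,\dots,z_n\in\m^dK_i$ be cycles whose classes are linearly independent modulo $W_i$, and let $\eta_1,\dots,\eta_n\in\m^sK_e$. There is a cycle $w\in\m^{d+1}K_{e-i}$ with $z_aw=\eta_a$ for all $a$.
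\item If $s=2d+1$, then $H_1\neq W_1$, and $gW_{e-1}=H_+W_{e-1}=\m^sK_e$ for each $g\in H_1\setminus W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \ref{facts}(c), a product is represented in $\m^{2d}K$. Since $d+2\le2d$, it is a boundary if its degree is less than $e$, by \ref{facts}(d). Also, $H_e=\socle(R)K_e$.

(b) The initial forms $z_a^*\in S_d\otimes\w^i$ are linearly independent modulo $\partial(S_{d-1}\otimes\w^{i+1})$. So there is a linear map $\theta:S_d\otimes\w^i\to\m^sK_e=R^{\mathsf g}_s$ which kills these boundaries and sends $z_a^*$ to $\eta_a$. Write $R^{\mathsf g}=S/\ann\mathbf F$ as in \ref{inverse}. By \ref{inverse} and \ref{facts}(b), there is an element $w^*\in R^{\mathsf g}_{d+1}\otimes\w^{e-i}$ such that, for $F\in\mathbf F$ and $y\in S_{\deg F-d-1}\otimes\w^i$,
$$F(yw^*)=\begin{cases}F(\theta(y)),&\text{if }\deg F=s,\\0,&\text{if }\deg F<s.\end{cases}$$
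Thus $z_a^*w^*=\eta_a$. For $y\in S_{\deg F-d-2}\otimes\w^{i+1}$ we have $F(y\,\partial w^*)=\pm F((\partial y)w^*)=0$, so $\partial w^*=0$. A lifting $w'\in\m^{d+1}K$ of $w^*$ therefore satisfies $\partial w'\in\m^{d+3}K$. By \ref{facts}(d), $\partial w'=\partial w''$ for some $w''\in\m^{d+2}K$. Since $\m^{2d+2}=0$, the cycle $w=w'-w''$ has the required products.

(c) Under $H_1\cong I/\n I$, the subspace $W_1$ is represented by elements of $\n^{d+2}$. This ideal contains $\n I$ but not $I$, so $W_1\ne H_1$. We have $2\le e$, because ${\tt v}(R)\le s$. Now (b) gives $\m^sK_e\subseteq gW_{e-1}$, and \ref{facts}(c) gives $H_+W_{e-1}\subseteq\m^sK_e$.
\end{proof}

\begin{theorem}\label{formal}
Adopt Data~{\rm\ref{data}}. There are quasi-isomorphisms of associative DG $Q$-algebras $K\leftarrow\mathcal D\to H$, compatible with the augmentations to $\kk$. Moreover, the composition $\mathcal D\to K/\m K$ factors through a morphism of DG algebras $\mathcal D\to K^Q$.
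\end{theorem}

\begin{proof}
Fix a homogeneous basis $\mathbf h$ of $H_+$ which contains a basis of $W$. Lift the structure constants to $Q$, lifting zero to zero. This defines a graded $Q$-algebra $\widetilde H$ with basis $\{1\}\cup\mathbf h$. It is associative, because all products of two elements of $\mathbf h$ lie in degree $e$.

Let $\Omega$ be the cobar construction on the bar construction of $\widetilde H$. This is the free $Q$-algebra on symbols $[a_1|\cdots|a_n]$ of degree $n-1+\sum|a_i|$, with $a_i\in\mathbf h$. The symbols are extended multilinearly, and
$$\partial[a_1|\cdots|a_n]=\sum_{i=1}^{n-1}\overline{[a_1|\cdots|a_i]}\,[a_{i+1}|\cdots|a_n]+\sum_{i=1}^{n-1}\pm[a_1|\cdots|a_ia_{i+1}|\cdots|a_n].$$
In particular, $\partial[a|b]=\overline{[a]}[b]-[\bar ab]$. The map $\Omega\to\widetilde H$ which sends $[a]$ to $a$ and longer symbols to zero is a quasi-isomorphism \cite{HMS}.

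We construct a morphism of DG algebras $\mu:\Omega\to K$ which sends every symbol into $\m K$. When $3\le n$, each non-zero term of the second sum has degree greater than $e$, so that sum can be ignored.

Let $\mu[a]\in\m^dK$ be a cycle representing $a$, chosen in $\m^{d+1}K$ if $a\in W$. If $e\le|a|+|b|$, then $\overline{\mu[a]}\mu[b]=\mu[\bar ab]$, because $K$ has no non-zero boundaries in these degrees. In this case set $\mu[a|b]=0$. If $|a|+|b|<e$, then $ab=0$, and \ref{facts}(d) provides $\mu[a|b]\in\m^{2d-1}K$ with boundary $\overline{\mu[a]}\mu[b]$. If $\m^{3d-1}=0$, then we finish by sending all longer symbols to zero.

The only other possibility is $d=2$ and $s=5$. Suppose that $\mu[b|c]\in\m^3K$ has degree $e-i$, with $1\le i$. By Lemma~\ref{products}(b), we may subtract from it a cycle in $\m^3K$ so that $\mu[a]\mu[b|c]=0$ for all $a\in\mathbf h\setminus W$ of degree $i$. The same equality holds for $a\in W$, since $\m^6=0$. After these changes, the element
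$$\overline{\mu[a]}\,\mu[b|c]+\overline{\mu[a|b]}\,\mu[c]\in\m^5K$$
is zero if its degree is at least $e$. In any case it is a cycle, since $\m^6=0$. By \ref{facts}(d) it is the boundary of some $\mu[a|b|c]\in\m^4K$. For $4\le n$, send the symbols of length $n$ to zero; this is allowed because each term of the first sum is mapped into $\m^6K=0$.

Put $\mathcal D=K^Q\otimes_Q\Omega$. The map $\mathcal D\to\kk\otimes_Q\widetilde H=H$ is a quasi-isomorphism, so the cycles $1$ and $[a]$ represent a basis of $\HH(\mathcal D)$. As $K$ is graded-commutative, $\mu$ and $K^Q\to K$ combine into a morphism $\mathcal D\to K$, and this morphism carries that basis to a basis of $H$. The last assertion holds for the map $\mathcal D\to K^Q$ which kills all symbols.
\end{proof}

We call a DG $H$-module {\it finite} if its homology is finite dimensional.

\begin{corollary}\label{transfer}
Adopt Data~{\rm\ref{data}}.
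\begin{enumerate}[\rm(a)]
\item For each finitely generated $R$-module $M$ there is a finite DG $H$-module $X$ with $P^R_M=P^H_X$.
\item One has $P^R_{\kk}=(1+z)^eP^H_{\kk}$.
\item If $P^H_X$ is irrational for some finite DG $H$-module $X$, then $P^R_M$ is irrational for some finitely generated $R$-module $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{formal} identifies the derived categories of $K$, $\mathcal D$, and $H$, preserving homology, $\kk$, and derived tensor products. For (a), let $X$ correspond to $K\otimes_RM$.

The algebra $\mathcal D$ acts on $K/\m K$ through $K^Q$, which is quasi-isomorphic to $\kk$. Hence $K/\m K\simeq\bigoplus_i\Sigma^i\kk^{\binom ei}$ in the derived category. If a finite DG $H$-module $X$ corresponds to the DG $K$-module $Y$, then
$$\kk\otimes^{\mathbf L}_RY\simeq(K/\m K)\otimes^{\mathbf L}_KY,\quad\text{so}\quad P^R_Y=(1+z)^eP^H_X.$$
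This gives (b). It also gives (c), because a tail of the minimal $R$-free resolution of $Y$ resolves a finitely generated module.
\end{proof}

\begin{chunk}\label{strand}
Suppose that $R=S/I$ is graded. Then $H_+=V\oplus W$, where the {\it linear strand} $V$ consists of the parts $V_i\subseteq H_i$ of internal degree $d+i$. The differential of $S\otimes\w^\bullet$ identifies $V_i$ with the space of cycles in $I_{d+1}\otimes\w^{i-1}$. If $V_m=0$ for some $m\ge1$, then $V_i=0$ for all $i\ge m$, because the least shifts in a minimal resolution increase strictly.
\end{chunk}

\section{Passing to a quadratic algebra.}\label{quadratic}

\begin{chunk}\label{A}
Adopt Data~\ref{data}. The algebra $E=\Ext_H(\kk,\kk)$ is the cohomology of the dual of the bar construction of $H$. It is graded by total degree, and $\HS_E=P^H_{\kk}$. It is also graded by bar length. Its part of length one is $U^*$, where $U_i^*$ has total degree $i+1$. Let $A$ be the subalgebra of $E$ generated by $U^*$.

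Since $H_+^3=0$, the algebra $H$ has a weight grading with $U$ in weight one and $T$ in weight two. The part of $E$ where weight equals length is $A$. Reading it off from the bar construction, as in \cite{Lo}, gives
$$A=\kk\langle U^*\rangle/(N),$$
where $\kk\langle U^*\rangle$ is the tensor algebra and $N\subseteq U^*\otimes U^*$ is the space of bilinear forms
$$(u,v)\mapsto(-1)^{|u|}\tau(uv),\qquad\tau\in T^*.$$
The shuffle product makes $E$ a connected Hopf algebra in which $U^*$ is primitive. Thus $A$ is a Hopf subalgebra, and $E$ is free over $A$ on each side \cite[Thm.~4.4]{MM}. Modules over $A$ are graded left modules unless we say otherwise.
\end{chunk}

Part (c) below is the graded form of L\"ofwall's formula for rings with $\m^3=0$.

\begin{proposition}\label{dictionary}
Consider the relation
\begin{equation}\label{rel}
P^H_X=p_1+P^H_{\kk}\cdot\Big((1+z)\frac{\HS_L}{\HS_A}+p_2\Big)\quad\text{for some }p_1,p_2\in\mathbb Z[z^{\pm1}]
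\end{equation}
between a finite DG $H$-module $X$ and a finitely presented $A$-module $L$.
\begin{enumerate}[\rm(a)]
\item For each $L$ there is an $X$ such that {\rm(\ref{rel})} holds.
\item For each $X$ there is an $L$ such that {\rm(\ref{rel})} holds.
\item One has
$$1-\frac1{P^H_{\kk}}=(1+z^{-1})\Big(1-\frac1{\HS_A}\Big)+z\HS_T-\HS_U.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X'$ and $X''$ be finite direct sums of shifts of $\kk$. A morphism $\theta:X''\to X'$ in the derived category of $H$ amounts to a homogeneous map of free $E$-modules $\theta^*:\Ext_H(X',\kk)\to\Ext_H(X'',\kk)$. For the cone $X$ of $\theta$, the long exact sequence gives
\begin{equation}\label{cone}
P^H_X=z\HS_{\coker\theta^*}+\HS_{\ker\theta^*}=(1+z)\HS_{\coker\theta^*}+(\HS_{X'}-\HS_{X''})P^H_{\kk}.
\end{equation}
Suppose that the matrix of $\theta^*$ has entries in $A$ and presents the $A$-module $L$. Then $\coker\theta^*=E\otimes_AL$ has Hilbert series $P^H_{\kk}\HS_L/\HS_A$, so (\ref{rel}) holds. This proves (a).

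(b) Let $F$ be a minimal semifree resolution of $X$, so that $\partial F\subseteq H_+F$. Choose $n$ with $\HH_{\ge n}(X)=0$. Let $F'$ be the DG submodule generated by the finitely many basis elements of degree at most $n$. Put $Y=(\partial F)_n\oplus F'_{>n}$. This is a DG submodule of $F'$, and $F'/Y\simeq X$. Consequently, $P^H_X-P^H_{\Sigma Y}$ is a Laurent polynomial.

Since $Y\subseteq H_+F$, we have $H_+^2Y=0$. Thus $H_+Y$ and $Y/H_+Y$ are finite dimensional complexes of vector spaces, hence finite sums of shifts of $\kk$ in the derived category. The DG module $\Sigma Y$ is the cone of the connecting morphism $\theta:Y/H_+Y\to\Sigma H_+Y$.

Split $Y\to Y/H_+Y$ as a map of graded vector spaces. On bar constructions, $\theta$ is then a sum of two maps. One comes from the differential of $Y$ and preserves the length. The other comes from the action of $H_+$ and removes one bar. So the matrix of $\theta^*$ has entries in $\kk\oplus U^*\subseteq A$, and the first paragraph applies to $\Sigma Y$.

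(c) Apply (\ref{cone}) to $X=\Sigma H_+$, the cone of $U\to\Sigma T$. Here $P^H_X=P^H_{\kk}-1$. The cokernel of $\theta^*$ is the image of $\Ext_H(U,\kk)\to\Ext_H(H_+,\kk)$. After a shift by one, this image is $EU^*\cong E\otimes_AA_+$. Its Hilbert series is therefore $z^{-1}P^H_{\kk}(1-1/\HS_A)$.
\end{proof}

\section{Spaces of bilinear forms.}\label{forms}

In this section $\kk$ is algebraically closed and $U$ is any finite dimensional vector space. We let $N\subseteq U^*\otimes U^*$ be a space of alternating forms or, if $\operatorname{char}\kk\neq2$, a space of symmetric forms.

\begin{definition}\label{tame}
Put $A(N)=\kk\langle U^*\rangle/(N)$. We define a quotient $\Lambda(N)$ of $A(N)$ and a central polynomial subalgebra $Z\subseteq\Lambda(N)$.

In the alternating case, $\Lambda(N)=Z=\Sym(U^*)$. In the symmetric case, $\Lambda(N)$ is obtained by making the space $\mathsf S\subseteq U^*\otimes U^*$ of symmetric tensors central. It is a Clifford algebra over $Z=\Sym(\mathsf S/N)$, and the ordered square-free monomials in a basis of $U^*$ form a $Z$-basis of it.

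We call $N$ {\it tame} if $\Tor_2^{A(N)}(\Lambda(N),\kk)=0$; equivalently, the kernel of $A(N)\to\Lambda(N)$ is free as a right module. The zero space is tame.
\end{definition}

When $u=v$, the vector in the next lemma is a relative version of the Conca generators of \cite{AIS}.

\begin{lemma}\label{relative}
Let $U_1$ be a subspace of $U$, and view $N_0=\{q\in N\mid q(U,U_1)=0\}$ as a space of forms on $U/U_1$. Call $u\in U$ {\em regular} if $q(u,U_1)\neq0$ for every $q\in N\setminus N_0$. If $N_0$ is tame and there are regular vectors $u,v$ with $N(u,v)=0$, then $N$ is tame.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(N)$ and $\Lambda_0=\Lambda(N_0)$. The inclusion $N\subseteq U^*\otimes U^*$ gives an exact sequence
$$A(N)\otimes N\xrightarrow{\ \delta\ }A(N)\otimes U^*\to A(N)\to\kk\to0.$$
So $N$ is tame if and only if $\ker\delta$ maps onto $\ker(\Lambda\otimes\delta)$. Let $\delta_0$ be the corresponding map for $N_0$. We claim that the map
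$$\Theta:\Lambda\otimes N/N_0\to\Lambda\otimes U_1^*$$
induced by $\delta$ is injective. We may assume $N\ne N_0$, so $u$ and $v$ are non-zero. As $\Theta$ is a map of finite free modules over the domain $Z$, it suffices to prove injectivity modulo one maximal ideal of $Z$. In the alternating case, evaluate at $u$.

In the symmetric case, the condition $N(u,v)=0$ shows that
$$\ell\mapsto\begin{pmatrix}0&\ell(u)\\\ell(v)&0\end{pmatrix},\qquad\ell\in U^*,$$
makes $\kk^2$ a right $\Lambda$-module. It is killed by a maximal ideal $\mathfrak z$ of $Z$. The map $\kk^2\otimes_\Lambda\Theta$ is the direct sum of $q\mapsto q(u,-)|_{U_1}$ and $q\mapsto q(v,-)|_{U_1}$, so it is injective.

The ring $\Lambda/\mathfrak z\Lambda$ is the Clifford algebra of the quadratic form $\ell\mapsto\ell(u)\ell(v)$. The linear forms vanishing at $u$ and $v$ generate a nilpotent ideal in it. The quotient by this ideal is $M_2(\kk)$ or $\kk\times\kk$, and it acts faithfully on $\kk^2$. Hence every simple module over $\Lambda/\mathfrak z\Lambda$ is a summand of $\kk^2$. Induction along a composition series shows that $(\Lambda/\mathfrak z\Lambda)\otimes_\Lambda\Theta$ is injective. This proves the claim.

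It follows that $\ker(\Lambda\otimes\delta)\subseteq\Lambda\otimes N_0$. Since $N_0=N\cap(U_1^\perp\otimes U_1^\perp)$, the descriptions in Definition~\ref{tame} show that $\Lambda$ is free over $\Lambda_0$. Therefore $\ker(\Lambda\otimes\delta)$ is generated by $\ker(\Lambda_0\otimes\delta_0)$. The latter is the image of $\ker\delta_0$, and $\ker\delta_0$ maps into $\ker\delta$.
\end{proof}

\begin{proposition}\label{three}
The space $N$ is tame in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\dim N\le3$;
\item every non-zero form in $N$ has rank greater than $\dim N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=\dim N$ and $n=\dim U$, and assume $r\neq0$. In this proof, ``regular'' refers to the choice $U_1=U$, for which $N_0=0$.

(a) {\it The symmetric case.} The commutative quadratic algebra $B=\Sym(U)/(N^\perp)$ has $\dim B_2\le3$. Ahangari Maleki and \c Sega \cite{AS} prove that every such algebra is the image of a complete intersection $P$ under a Golod homomorphism. The kernel of the induced map $\pi(B)\to\pi(P)$ of homotopy Lie algebras is then free \cite{Av86}. It contains $\pi^{\ge3}(B)$, since $\pi^{\ge3}(P)=0$.

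By \cite{Lo}, $A(N)$ is the enveloping algebra of the subalgebra $\mathfrak g\subseteq\pi(B)$ generated by $\pi^1(B)$. The enveloping algebra $\mathcal F$ of $\mathfrak g^{\ge3}$ is a Hopf subalgebra of a free algebra, so its global dimension is at most one. Now $A(N)$ is free over $\mathcal F$, and $\Lambda(N)=\kk\otimes_{\mathcal F}A(N)$. Thus
$$\Tor_2^{A(N)}(\Lambda(N),\kk)=\Tor_2^{\mathcal F}(\kk,\kk)=0.$$

{\it The alternating case.} Lemma~\ref{relative}, applied to the common radical of $N$, allows us to assume that this radical is zero. If there is a regular vector $u$, apply the lemma again with $v=u$. Suppose there is none. Let $u$ be such that $N(u,-)\subseteq U^*$ has the largest dimension, and choose $0\neq q_u\in N$ with $q_u(u,-)=0$. By \ref{maxrank},
$$q_u(U,-)\subseteq N(u,-),\quad\text{so}\quad2\le\operatorname{rank}q_u\le r-1.$$
Hence $r=3$ and $q_u(U,-)=N(u,-)$ has dimension two. The same argument shows that every two-dimensional space of alternating forms has a regular vector.

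Take general $u_1,u_2$ and put $q_i=q_{u_i}$. The non-zero element $q_1(u_2,-)$ lies in both $q_1(U,-)$ and $q_2(U,-)$, so the sum $\Pi$ of these spaces has dimension at most three. The forms $q_1,q_2$ are independent. So, for general $u$, the elements $q_1(u,-)$ and $q_2(u,-)$ are independent and span $N(u,-)$. Thus $N(U,-)\subseteq\Pi$, which forces $n\le3$. Then $N$ consists of all alternating forms on a three-dimensional space, and $A(N)=\Lambda(N)$.

(b) The variety $\mathcal Z=\{(u,v)\mid N(u,v)=0\}$ has dimension at least $2n-r$. The pairs $([q],u)\in\mathbb P(N)\times U$ with $q(u,-)=0$ form a variety of dimension at most $(r-1)+(n-r-1)=n-2$. Hence, for $\kappa\ge1$, the vectors $u$ with $\dim N(u,-)=r-\kappa$ form a set of dimension at most $n-1-\kappa$. The fiber of $\mathcal Z$ over such a vector has dimension $n-r+\kappa$. So the part of $\mathcal Z$ where $u$ is not regular has dimension less than $2n-r$. The same holds for $v$, and Lemma~\ref{relative} applies.
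\end{proof}

\section{Proof of the main theorem.}\label{mainsec}

The relations in \ref{A} may mix commutators and anticommutators. We remove the mixture by a twist in the sense of Zhang \cite{Zh}.

\begin{chunk}\label{twist}
Adopt Data~\ref{data}, and extend scalars in $H$ and $A$ to the algebraic closure of $\kk$. Put $\zeta=-1$ if $e$ is odd, and let $\zeta^2=-1$ if $e$ is even. Let $N'$ be the space of forms
$$q_\tau(u,v)=\zeta^{|u|}\tau(uv),\qquad\tau\in T^*.$$
If $|u|=i$ and $|v|=e-i$, then $q_\tau(v,u)=\zeta^{e-2i}(-1)^{i(e-i)}q_\tau(u,v)$. The factor equals $-1$ for odd $e$ and $(-1)^{e/2}$ for even $e$. If $\operatorname{char}\kk=2$, then every homogeneous class in $H_+$ has square zero, because a cycle $x$ of positive even degree satisfies $x^2=2x^{(2)}$ and $x^{(2)}$ is a cycle. In all cases, $N'$ is a space of the kind considered in Section~\ref{forms}.
\end{chunk}

The use of a free ideal with Noetherian quotient in the next proof is modeled on Piontkovski's criterion for coherence \cite{Pi}.

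\begin{lemma}\label{good}
If $N'$ is tame, then $R$ is good.
\end{lemma}

\begin{proof}
Extension of scalars does not change Hilbert series, so we work over the algebraic closure. The algebra $A(N')$ is graded by total degree and by length. Giving it the product
$$a*b=(-\zeta)^{\deg(a)\operatorname{length}(b)}ab$$
produces $A$. The kernel $\mathfrak a$ of $A(N')\to\Lambda(N')$ is bihomogeneous, so it is still an ideal of $A$ and still a free right module. As $\zeta^4=1$, the fourth powers of bihomogeneous generators of $Z$ remain central in $\Lambda=A/\mathfrak a$, and $\Lambda$ is finite over the subalgebra they generate. By the Hilbert--Serre theorem, one non-zero polynomial $f$ multiplies the Hilbert series of every finitely generated $\Lambda$-module into $\mathbb Z[z^{\pm1}]$. Put $p=f\HS_\Lambda$.

Let $L$ be a finitely presented $A$-module. Tensoring the free resolution $0\to\mathfrak a\to A\to\Lambda\to0$ with $L$ gives
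$$\HS_{\Tor_0^A(\Lambda,L)}-\HS_{\Tor_1^A(\Lambda,L)}=\HS_\Lambda\HS_L/\HS_A.$$
Both $\Tor$ modules are finitely generated over the Noetherian ring $\Lambda$. Hence $p\HS_L/\HS_A\in\mathbb Z[z^{\pm1}]$. The case $L=\kk$ and Proposition~\ref{dictionary}(c) show that the power series $D=p/P^H_{\kk}$ is a polynomial. By Proposition~\ref{dictionary}(b) and Corollary~\ref{transfer}(a), $DP^R_M$ is a polynomial for every finitely generated $R$-module $M$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a compressed local Artinian ring with embedding dimension $e$ and socle polynomial $\sum c_iz^i$ of degree $s\ge4$. Adopt Data~{\rm\ref{data}}, and put
$$\sigma=2\lfloor s/2\rfloor,\qquad r=\dim_{\kk}H_+^2,\qquad r_0=r-\dim_{\kk}\m^{2d+1}.$$
\begin{enumerate}[\rm(a)]
\item One has $0\le r_0\le c_\sigma$. If $r_0\le3$, and in particular if $c_\sigma\le3$, then $R$ is good.
\item If $e$ is odd, then
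$$P^R_{\kk}(z)=\frac{(1+z)^e}{1-z\big(P^Q_R(z)-1\big)+rz^{e+1}(1+z)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{products} gives
$$\m^{2d+1}K_e\subseteq T\subseteq(\socle(R)\cap\m^{2d})K_e,$$
so $0\le r_0\le c_{2d}$. Either $s<2d$ and $c_{2d}=0$, or $\sigma=2d$. This proves the inequality.

Assume $r_0\le3$. By Lemma~\ref{good}, it suffices to show that $N'$ is tame. If $s\le2d$, then $\dim N'=r_0$, and Proposition~\ref{three}(a) applies. If $s=2d+1$, apply Lemma~\ref{relative} to $N'$ with $U_1=W_{e-1}$. By Lemma~\ref{products}(c), the space $N_0$ consists of the $q_\tau$ with $\tau(\m^sK_e)=0$. Its dimension is $r_0$, so it is tame. The same lemma shows that any $g\in H_1\setminus W_1$ is regular. Since $g^2=0$, we may take $u=v=g$.

(b) Choose a homogeneous basis of $U^*$. Call a basis element {\it low} if it lies in $U_i^*$ with $i<e/2$, and {\it high} otherwise. Order words by length and then lexicographically, with low letters larger than high letters. As $e$ is odd and $T\subseteq H_e$, each word in a relation has one letter of each kind. By graded commutativity, the reversed word occurs too. So $N$ has a basis with $r$ distinct leading words, each a low letter followed by a high letter.

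These words have no overlaps. Hence the relations form a Gr\"obner basis, and counting normal words gives
$$1/\HS_A=1-z\HS_U+z^2\HS_T;$$
see \cite{An2}. Proposition~\ref{dictionary}(c) now yields $P^H_{\kk}=\HS_A$. Substitute $\HS_T=rz^e$ and $\HS_U=P^Q_R-1-rz^e$, and use Corollary~\ref{transfer}(b).
\end{proof}

\section{The hypotheses of the main theorem are sharp.}\label{examples}

In this section $\kk$ is infinite. We build compressed algebras whose Koszul homology has prescribed products.

\begin{data}\label{exdata}
Fix $s\ge4$ and positive integers $n,c$. Put $d=\lfloor s/2\rfloor$. Assume
\begin{equation}\label{large}
\textstyle\nn_d+c\,\nn_{d-1}\le\binom{e-n+d}{d+1},
\end{equation}
which holds for all large $e$. Let $y_1,\dots,y_n\in S_1$, and let $P_1,\dots,P_n$ be subspaces of $S_1$ of dimension at least two. Assume that
\begin{enumerate}[\rm(i)]
\item $y_1,\dots,y_n$ are linearly independent modulo each $P_a$, and
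\item for all $a,b$, either $P_a=P_b$ or $S_1=P_a\oplus P_b$.
\end{enumerate}
Let $C$ be an algebra with generators $x_a$ of degree $1+\dim P_a$ and with $c$ linearly independent relations of the form $\sum\gamma_{ab}[x_a,x_b]$. The sums run over the pairs $a<b$ with $P_a\neq P_b$.
\end{data}

\begin{proposition}\label{realize}
Adopt Data~{\rm\ref{exdata}}. There is a compressed graded algebra $R=S/I$, with embedding dimension $e$, top socle degree $s$, and $c_{2d}=c$, whose quadratic algebra $A$ has the following properties: $C\subseteq A$, the right $C$-module $A$ is free, and $1/\HS_A-1/\HS_C$ is a polynomial.
\end{proposition}

\begin{proof}
Put $J=(y_1^dP_1,\dots,y_n^dP_n)$ and $\mathfrak y=(y_1^d,\dots,y_n^d)$. Suppose that $f_a\in(P_a)$ are forms of degree at most $d$ with $\sum y_a^df_a\in\mathfrak y^2$. Since the $y_a^d$ form a regular sequence, each $f_a$ is a linear combination of the $y_b^d$. By (i), each $f_a$ is zero. This has two consequences:
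\begin{equation}\label{indep}
\begin{gathered}
\text{the products $y_a^dy_b^d$, for $a<b$, are linearly independent modulo $J$;}\\
J_{d+2}=\textstyle\bigoplus_ay_a^dP_aS_1.
\end{gathered}
\end{equation}

{\it Step 1: the functionals.} We find functionals $F_1,\dots,F_c$ of degree $2d$ and $G$ of degree $2d+1$, all vanishing on $J$, for which
$$\Phi:S_d\oplus S_{d-1}^{\,c}\to S_{d+1}^*,\qquad(f,f_1,\dots,f_c)\mapsto G(f\cdot-)+\sum_jF_j(f_j\cdot-),$$
is injective. Write $S=S'[y_1,\dots,y_n]$, where $S'$ has $e-n$ variables. Let $F$ stand for any one of the $c+1$ functionals, and put $\delta=\deg F-d-1$. For each monomial $y^\alpha\notin\mathfrak y$ of degree at most $\delta$, choose a set $\Gamma_{F,\alpha}$ of $\dim S'_{\delta-|\alpha|}$ general points of $\kk^{e-n}$. For all other $\alpha$, let $\Gamma_{F,\alpha}$ be empty. As a first approximation, set
$$F\Big(\sum_\alpha y^\alpha f_\alpha\Big)=\sum_\alpha\sum_{p\in\Gamma_{F,\alpha}}f_\alpha(p),\qquad f_\alpha\in S'.$$
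These functionals vanish on $\mathfrak y\supseteq J$. By (\ref{large}), all the chosen points together impose independent conditions on $S'_{d+1}$. Restricting the values of $\Phi$ to $S'_{d+1}$ therefore shows that $\ker\Phi$ is spanned by the elements $(y_a^d,0,\dots,0)$.

By (i), there are points $p_a$ with $P_a(p_a)=0$, $y_a(p_a)=1$, and $y_b(p_a)=0$ for $b\ne a$. The ideal $J$ vanishes at these points. Add $\epsilon\sum_a\ev_{p_a}$ to $G$. Then $\Phi$ sends $(y_a^d,0,\dots,0)$ to $\epsilon\ev_{p_a}$. The $\ev_{p_a}$ are independent modulo the former image of $\Phi$, as one sees by evaluating on the $y_b^{d+1}$. So $\Phi$ is injective for general $\epsilon$.

By (\ref{indep}), there are functionals $F_j'$ of degree $2d$ which vanish on $J$ and take any prescribed values on the $y_a^dy_b^d$ with $a<b$. Add $\epsilon'F_j'$ to $F_j$. For general $\epsilon'$, the map $\Phi$ stays injective. Thus the values $F_j(y_a^dy_b^d)$ can be prescribed up to a common non-zero factor. If $s$ is even, discard $G$. Call the resulting family $\mathbf F$.

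{\it Step 2: the ring.} Put $I=J+(\ann\mathbf F)_{\ge d+2}$ and $R=S/I$. Then $h_R(j)=\nn_j$ for $j\le d$, and $I_{d+1}=J_{d+1}$. In degrees at least $d+2$, the dual of $R$ is generated by $\mathbf F$. Since $\Phi$ is injective, the multiples of the members of $\mathbf F$ by monomials are linearly independent in degree $d+1$, and hence in all higher degrees. Complete these multiples to a basis of $R_{d+1}^*$ by adding minimal generators of degree $d+1$. It follows that $R$ has top socle degree $s$, that $c_{2d}=c$, and that $h_R(j)=\sum_{\ell\ge j} c_\ell\nn_{\ell-j}$ for $j>d$. By \ref{inverse}, $R$ is compressed, and ${\tt v}(R)=d+1$.

{\it Step 3: the products.} The cycles in $P_a\otimes\w^{i-1}$ are the elements of $\partial(\w^iP_a)$, because $S/(P_a)$ is resolved by a Koszul complex. So (\ref{indep}) and \ref{strand} give
$$V_i=\textstyle\bigoplus_ay_a^d\otimes\w^iP_a.$$
Let $\omega_a$ span the top exterior power of $P_a$, and put $z_a=y_a^d\otimes\omega_a$. Extend the $z_a$ to a homogeneous basis of $U$ adapted to this decomposition and to $H_+=V\oplus W$. By (ii) and Lemma~\ref{products}(a), the only basis elements of $V$ with a possibly non-zero product are the pairs $z_a,z_b$ with $P_a\ne P_b$. For such a pair, $z_az_b$ is the class of $y_a^dy_b^d\otimes\omega_a\wedge\omega_b$, and $\omega_a\wedge\omega_b\neq0$.

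The space $T^*$ is spanned by the restrictions of the members of $\mathbf F$. For reasons of internal degree, $F_j$ detects only products in $V\cdot V$, and $G$ detects only products in $V\cdot W$. Let $x_a\in U^*$ be the basis element dual to $z_a$. The relation of $A$ attached to $F_j$ is
$$\sum_{a<b}\pm(\omega_a\wedge\omega_b)\,F_j(y_a^dy_b^d)\,[x_a,x_b].$$
By Step 1, we can arrange that these are the relations of $C$, up to a scalar.

So $A$ is obtained from $C$ by adjoining free generators and, when $s$ is odd, imposing one more relation, attached to $G$. In that case take a basis element $g\in V_1$, and order words by length and then lexicographically, with $g^*$ the largest letter. By Lemma~\ref{products}(c), the leading word of the extra relation is $g^*w^*$ for a basis element $w\in W_{e-1}$. Its two letters are distinct and are not among the $x_a$. Hence this relation, together with a Gr\"obner basis for $C$, is a Gr\"obner basis for $A$.

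In either case, the normal words of $A$ are those of the free product of $C$ with an algebra $C'$, which is free or has the single relation $g^*w^*$. Thus $A$ is a free right $C$-module on the normal words that do not end in any $x_a$. Also, $1/\HS_A-1/\HS_C=1/\HS_{C'}-1$ is a polynomial.
\end{proof}

The algebra $C_0$ in the next proof is a graded version of the Ext algebra of Roos's ring $\kk[a,b,c,d]/((a,b)^2+(c,d)^2)$, which is not good \cite{Ro05}. The passage from a module to an algebra by a semidirect product is a standard device in the construction of irrational series; compare \cite{An1}.

\begin{theorem}\label{sharp}
Let $\kk$ be an infinite field, $4\le s$, and $\sigma=2\lfloor s/2\rfloor$.
\begin{enumerate}[\rm(a)]
\item For every large $e$, there is a compressed graded $\kk$-algebra $R$ with embedding dimension $e$, top socle degree $s$, and $c_\sigma=4$, such that $P^R_M(z)$ is irrational for some finitely generated module $M$.
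\item For every large even $e$, there is a compressed graded $\kk$-algebra $R$ with embedding dimension $e$ and top socle degree $s$ such that $P^R_{\kk}(z)$ is irrational.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $n=c=4$. Let $P_1=P_2$ and $P_3=P_4$ be general subspaces of dimensions $\lfloor e/2\rfloor$ and $\lceil e/2\rceil$. Let $C$ be the graded tensor product
$$C_0=\kk\langle x_1,x_2\rangle\otimes\kk\langle x_3,x_4\rangle.$$

By Shearer \cite{Sh}, there is a finitely presented graded algebra $\mathcal S$, with generators $t_1,\dots,t_m$ of degree one, whose Hilbert series is irrational. Choose distinct words $\alpha_1,\dots,\alpha_m$ in $x_1,x_2$ and distinct words $\beta_1,\dots,\beta_m$ in $x_3,x_4$, all of the same even degree $\delta$. They generate a subalgebra $C_1=\kk\langle\alpha\rangle\otimes\kk\langle\beta\rangle$, over which $C_0$ is a free right module. Let $\alpha_i$ and $\beta_i$ act on $\mathcal S$ as left and right multiplication by $t_i$. Then $\mathcal S$ is a cyclic $C_1$-module. It is presented by the elements $\alpha_i-\beta_i$ and the relations of $\mathcal S$ written in the $\alpha_i$. So $L_0=C_0\otimes_{C_1}\mathcal S$ is finitely presented, and
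$$\HS_{L_0}=\HS_{\mathcal S}(z^\delta)\,\HS_{C_0}/\HS_{C_1}$$
is irrational.

Take $R$ from Proposition~\ref{realize}. The series $\HS_A$ is rational, and so is $P^H_{\kk}$, by Proposition~\ref{dictionary}(c). For $L=A\otimes_{C_0}L_0$, the quotient $\HS_L/\HS_A=\HS_{L_0}/\HS_{C_0}$ is irrational. Apply Proposition~\ref{dictionary}(a) and Corollary~\ref{transfer}(c).

(b) Now $x_1,\dots,x_4$ all have degree $1+e/2$. When graded by length, $C_0$ and $L_0$ can be chosen to depend only on the parity of $e/2$. For large $j$, the truncation $L_1=(L_0)_{\ge j}$ is generated in length $j$ and has relations in length $j+1$. This follows from the exact sequence
$$\Tor_2^{C_0}(\kk,L_0/L_1)\to\Tor_1^{C_0}(\kk,L_1)\to\Tor_1^{C_0}(\kk,L_0),$$
because $C_0$ is quadratic. Shift $L_1$ so that its generators $x_5,\dots,x_n$ have degree $1+e/2$.

Let $C$ have generators $x_1,\dots,x_n$. Its relations are those of $C_0$, together with $\sum\gamma_{ab}[x_a,x_b]$ for each linear relation $\sum\gamma_{ab}x_a\cdot x_b$ of $L_1$. This is a presentation of the smash product of the tensor algebra on $L_1$ with the Hopf algebra $C_0$, whose generators act as derivations. Hence $\HS_C=\HS_{C_0}/(1-\HS_{L_1})$ is irrational.

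The numbers of generators and relations of $C$ are bounded independently of $e$. So, for large even $e$, Data~\ref{exdata} is satisfied by general subspaces $P_1,\dots,P_n$ of dimension $e/2$. For the ring of Proposition~\ref{realize}, the series $\HS_A$ is irrational. By Proposition~\ref{dictionary}(c) and Corollary~\ref{transfer}(b), so is $P^R_{\kk}$.
\end{proof}

\section{Generic algebras.}\label{generic}

Let $\kk$ be algebraically closed. Fix $e$ and a polynomial $\sum c_\ell z^\ell$ of degree $s\ge4$. The families $\mathbf F$ with $c_\ell$ members of degree $\ell$ form an affine space. We assume that, for general $\mathbf F$, the algebra $R=S/\ann\mathbf F$ is compressed with this embedding dimension and socle polynomial. See \cite{I84,FL84} for the polynomials that occur.

The descent in part (a) of the next proof adapts the stationarity argument of Blomenhofer and Casarotti \cite{BC}, which goes back to {\AA}dlandsvik and Nenashev.

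\begin{theorem}\label{gen}
The ring $R=S/\ann\mathbf F$ is good for all $\mathbf F$ in a non-empty open set, provided that either
\begin{enumerate}[\rm(a)]
\item $e\le s$, or
\item $s$ is even and $2h_R(\frac s2+1)+c_s\le h_R(\frac s2)$.
\end{enumerate}
For a fixed socle polynomial of even degree, {\rm(b)} holds for all large $e$.
\end{theorem}

\begin{proof}
Adopt Data~\ref{data}.

(a) By Theorem~\ref{main} and the inequality $r_0\le c_{2d}$ in its proof, we may assume that $s\in\{2d,2d+1\}$ and $4\le c_{2d}$. Put $m=\lceil e/2\rceil$. If $V_m=0$, then \ref{strand} and Lemma~\ref{products} show that $V\cdot V=0$. In that case $r_0=0$ and $R$ is good.

Let $\mathcal L=\partial(S_d\otimes\w^m)$. The vanishing of $V_m$ means that no non-zero element of $\mathcal L$ has all its coefficients in $\ann\mathbf F$. This is an open condition on $\mathbf F$. It suffices to meet it with three functionals of degree $2d$ and one of degree $s$.

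Let $\mathcal Y$ be the quotient of $S_{d-1}\otimes\w^{e-m+1}$ by its cycles. Since $S\otimes\w^e$ contains no non-zero cycle, multiplication gives a pairing $\mathcal L\times\mathcal Y\to S_{2d}$. So a triple $\mathbf G\in(S_{2d}^*)^3$ defines a map $\phi_{\mathbf G}:\mathcal L\to(\mathcal Y^*)^3$. Its kernel contains every element of $\mathcal L$ with coefficients in $\ann\mathbf G$. The standard formula $\dim\partial(S_j\otimes\w^i)=\binom{e+j}{i+j}\binom{i+j-1}j$ and the bound $e\le2d+1$ give
\begin{equation}\label{ratio}
\frac{\dim\mathcal L}{\dim\mathcal Y}=\frac{(e+d)(e-m+d)}{d(m+d)}\le3.
\end{equation}

For a non-zero point $p$, the values at $p$ of the elements of $\mathcal L$ form the space $\mathcal E_p=\w^{m-1}(p^\perp)$, of dimension $\rho=\binom{e-1}{m-1}$. Let $\mathcal K(\mathbf G;p_1,\dots,p_j)$ be the space of elements of $\ker\phi_{\mathbf G}$ that vanish at $p_1,\dots,p_j$. Let $f(j)$ be the dimension of its image in $\mathcal E_p$ when all the data are general. The function $f$ is non-increasing.

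We first show that $f(0)<\rho$. We may assume that the general $\phi_{\mathbf G}$ is not injective. By (\ref{ratio}) it is not surjective, so its image is killed by some non-zero $(y_1,y_2,y_3)\in\mathcal Y^3$. By \ref{maxrank}, this element kills $\phi_{\mathbf G'}(\ker\phi_{\mathbf G})$ for every $\mathbf G'$. Hence $(\ker\phi_{\mathbf G})\cdot y_i=0$ in $S_{2d}$ for each $i$. Choose $y_i\neq0$, and represent it by $y$; then $\partial y\ne0$. For $\omega\in\w^m$ we have $(\partial\omega)y=\pm\omega\,\partial y$. So, for general $p$, multiplication by $y(p)$ is a non-zero functional on $\mathcal E_p$ which kills the values of $\ker\phi_{\mathbf G}$. Thus $f(0)<\rho$.

Next suppose that $f(j+1)=f(j)$; we show that $f(j)=0$. By $\mathrm{GL}_e$-equivariance we may fix $p$. Let $\psi(\mathbf G;p_1,\dots,p_j)$ be the image of $\mathcal K(\mathbf G;p_1,\dots,p_j)$ in $\mathcal E_p$. This is a rational map to a Grassmannian. By assumption, for general data it equals the image of $\mathcal K(\mathbf G;p_1,\dots,p_{j+1})$. The latter space is symmetric in the points, so $\psi$ does not depend on any $p_i$. That space is also unchanged when multiples of $\ev_{p_{j+1}}$ are added to the entries of $\mathbf G$. Evaluations at general points span $S_{2d}^*$, so $\psi$ does not depend on $\mathbf G$ either. Its constant value is therefore invariant under the stabilizer of $p$, which acts irreducibly on $\mathcal E_p$. Since $f(j)<\rho$, this value is zero.

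It follows that $\mathcal K(\mathbf G;p_1,\dots,p_j)=0$ for general data once $\rho\le j$. Take $j=\nn_{s-d-1}$. Since $m\le s-d$, we have $\rho\le\nn_{m-1}\le j$. Let the fourth functional be $\sum_i\ev_{p_i}\in S_s^*$. The points impose independent conditions on $S_{s-d-1}$, so every form of degree $d+1$ in the annihilator of this functional vanishes at all of them. The four functionals therefore force $V_m=0$.

(b) The hypothesis and \ref{facts}(a) give $s=2d$. Put $c=c_s$, and let $F_1,\dots,F_c$ be the members of $\mathbf F$ of degree $s$. Consider the condition that, for each non-zero combination $F$ of them, the form $(f,f')\mapsto F(ff')$ on $S_d$ has rank at least $\nn_d-c+1$. This condition is open. It holds for $F_j=\sum_p\lambda_p^{j-1}\ev_p$, where the sum runs over $\nn_d$ general points and the scalars $\lambda_p$ are distinct. So we may assume it.

Put $m=\lfloor e/2\rfloor$. Each such $F$ defines a pairing between $R_d\otimes\w^m$ and $R_d\otimes\w^{e-m}$ of rank at least $(\nn_d-c+1)\binom em$. In each factor, the cycles have codimension at most $h_R(d+1)\binom em$. So the induced pairing between $H_m$ and $H_{e-m}$ has rank at least
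$$\textstyle\big(\nn_d-c+1-2h_R(d+1)\big)\binom em\ge\binom em.$$
Moreover, $2c\,\nn_{d-1}\le2h_R(d+1)<\nn_d\le e\,\nn_{d-1}$, so $c<e\le\binom em$. Thus every non-zero form in $N'$ has rank greater than $c\ge\dim N'$. Proposition~\ref{three}(b) and Lemma~\ref{good} show that $R$ is good.

Finally, for a fixed socle polynomial of even degree $s$, the number $h_R(\frac s2)=\nn_{s/2}$ grows like $e^{s/2}$, whereas $h_R(\frac s2+1)=O(e^{s/2-1})$.
\end{proof}

\end{document}
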